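# Shapiro steps of all orders in a ring-trapped Fermi superfluid: a derivation from the Bogoliubov–de Gennes equations across the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a superfluid Fermi gas in a ring trap with a moving tunnel barrier has Shapiro steps of every integer order, at every coupling in the BCS-BEC crossover. We start from the self-consistent, three-dimensional, time-dependent Bogoliubov–de Gennes equations on a grid and add no damping. For weak tunneling and a long ring they reduce, with a controlled error, to one equation for the junction phase. On the $n$th step the winding number gains exactly $n$ per cycle. At high drive frequency the step is centered at the barrier velocity $n\hbar\omega/4mc$, where $c$ is the sound speed, and has a Bessel-function width. The plateau inferred from the population imbalance equals $n\hbar\omega/2$ times an explicit function of the observation time. At fixed dc velocity every nonzero step has a finite lifetime, but a modified barrier trajectory preserves it for any prescribed number of sound round trips.

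## I. Introduction

A superfluid in a ring trap has metastable states labeled by a winding number, and a rotating weak link drives transitions between them [1]. Such rings can now be filled with paired fermions [2,3], whose interaction is tunable from the Bardeen-Cooper-Schrieffer (BCS) regime to the Bose-Einstein condensate (BEC) regime.

A moving barrier acts on a superfluid as a current bias acts on a Josephson junction [4]. Adding a periodic modulation produces Shapiro steps, which were predicted for atomic gases in Ref. [5] and observed in box traps [6,7]. Kuriki, Kunimi, and Nikuni [8] then simulated a fermionic ring with the time-dependent Bogoliubov–de Gennes (tdBdG) equations. For five couplings and three drive cycles they found two or three plateaus near multiples of $\hbar\omega/2$, accompanied by soliton emission. Their model is uniform in the transverse directions.

This evidence is numerical, and the accompanying circuit models contain fitted damping parameters. The same is true of recent work on potential-biased junctions [9]. Phonon emission is a known source of such damping [10–12]. In particular, Büchler, Geshkenbein, and Blatter [10] obtained the phase response of a ring from an assumed low-energy action; see also Ref. [13]. To our knowledge, no junction equation with this damping has been derived from the tdBdG equations with an error bound. Nor has it been proved that these equations have Shapiro steps.

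In this paper we supply both results for a tunnel barrier. The main result, Theorem 1, controls the full tdBdG evolution on a ring whose length diverges as the tunneling goes to zero. It holds at every coupling and allows small perturbations that break transverse uniformity. From it we obtain steps of all orders, together with their positions, widths, heights, and lifetimes. The low barrier simulated in Ref. [8] lies outside the tunnel regime, and we make no claim about its solitons.

Section II defines the model. Section III states the reduction and applies it to dc and ac driving, and Sec. IV discusses its scope. Appendices A–D prove the reduction.

## II. Model and Methods

### A. Potential barrier and chemical-potential difference

We consider a spin-balanced gas at zero temperature on a cubic grid with sites $r=(x,\mathbf r_\perp)$. The ring coordinate is $x=1,\dots,M$, with $M$ even. The cross section is a fixed periodic square grid with $\mathcal N\ge9$ sites, and we call the sites with a given $x$ a slice. We set $\hbar$, the grid spacing, and the hopping energy to one. Thus $m=1/2$ and the circumference is $L=M$.

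We work in the frame of the barrier, whose position is $x_{\rm b}(t)$. Its motion then appears as a vector potential $A(t)=m\dot x_{\rm b}(t)$ along $x$. The barrier reduces the hopping on the *link*, the bonds from slice $M$ to slice $1$, by a factor $\varepsilon\ll1$. It may also carry a summable potential $V_x=V_{M+1-x}$.

The right reservoir is $x\le M/2$ and the left reservoir is $x>M/2$. We use the two observables of Ref. [8],

$$
\Delta\mu(t)=2\frac{\partial\mu}{\partial N}(N_{\rm R}-N_{\rm L}),\qquad
\Delta\mu_{\rm fit}(t_{\rm f})=\frac{3}{t_{\rm f}^2}\int_0^{t_{\rm f}}t\,\Delta\mu(t)\,dt . \tag{1}
$$

Here $\mu$ is the chemical potential per fermion, and the derivative is that of the uniform gas. The second quantity is the value at $t_{\rm f}$ of the least-squares line through the origin.

### B. BdG equations for the initial state

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices in particle-hole space. For a bond $b=(r,r')$ oriented in a positive coordinate direction, define

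$$
K_b(a)=-\tau_3\big(e^{ia\tau_3}|r\rangle\langle r'|+e^{-ia\tau_3}|r'\rangle\langle r|\big)=K_b\cos a+\hat\jmath_b\sin a .
$$

The matrix $K_b$ is real and $\hat\jmath_b$ is imaginary. The BdG Hamiltonian is

$$
H=\sum_b\varepsilon_bK_b(-A_b)+(6+V-\mu)\tau_3+\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}. \tag{2}
$$

Here $\varepsilon_b=\varepsilon$ on the link and $\varepsilon_b=1$ on all other bonds, which we call interior. Also $A_b=A$ on bonds along $x$, and $A_b=0$ otherwise.

A state is the orthogonal projection $\Gamma$ onto the occupied quasiparticle wave functions. For an attraction $g>0$, its order parameter and density are

$$
\Delta_r=-g\,\Gamma_{12}(r,r),\qquad n_r=1+\operatorname{tr}\tau_3\Gamma(r,r). \tag{3}
$$

The *uniform ring* has $\varepsilon=1$ and $V=A=0$, and we label it by a subscript $\rm u$. Put $\xi=\sum_i(2-2\cos k_i)-\mu$ and $E=(\xi^2+\Delta_{\rm u}^2)^{1/2}$, and let $\langle\cdot\rangle$ be the average over wave vectors. The gap equation is $1/g=\langle1/2E\rangle$.

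Our only assumption on $g$ and $\mu$ is that $\Delta_{\rm u}$ has a positive limit as $M\to\infty$. This admits $\mu$ inside the band (the BCS side) and below it (the BEC side). The compressibility per unit length, the stiffness, and the sound speed are

$$
\chi=\mathcal N\left[\Delta_{\rm u}^2\langle E^{-3}\rangle+\frac{\langle\xi E^{-3}\rangle^2}{\langle E^{-3}\rangle}\right],\qquad
\rho=-\mathcal N\left\langle\frac{2\xi\cos k_x}{E}\right\rangle,\qquad c=\sqrt{\rho/\chi}. \tag{4}
$$

Thus $\partial N/\partial\mu=\chi L$. All three quantities have positive limits. For $\rho$, an integration by parts gives the limit $4\mathcal N\Delta_{\rm u}^2\langle E^{-3}\sin^2k_x\rangle$.

The *cut ring* has $\varepsilon=A=0$. Below, $C$, $c_1$, and $D_{\min}$ are positive constants independent of $M$ and $\varepsilon$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. An unlabeled norm is the operator norm of a matrix or the $\ell^2$ norm of a function.

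**Lemma 1.** *For large $M$, the cut ring has a self-consistent order parameter $D_r\ge D_{\min}$ that depends only on $x$ and is symmetric under $x\to M+1-x$. Its Hamiltonian $H_0$ satisfies $|H_0|\ge D_{\min}$ and $\|H_0-H_{\rm u}\|_2\le C$. Let $P$ be the negative-energy projection of $H_0$. For small $\varepsilon$ and $M\ge1/\varepsilon$, the ring with the link at rest has a real self-consistent stationary state $\Gamma_{\rm st}$ with $\|\Gamma_{\rm st}-P\|_2\le C\varepsilon$.*

Let $\mathcal F_\nu$ be the upper-right block of $(H_0-i\nu)^{-1}$, and define

$$
I_{\rm c}=4\varepsilon^2\int\frac{d\nu}{2\pi}\sum_{r,r'\in\text{slice }1}|\mathcal F_\nu(r,r')|^2 . \tag{5}
$$

This is the Ambegaokar–Baratoff critical current [14], evaluated with the self-consistent surface Green function. Appendix A proves Lemma 1 and shows that $c_1\varepsilon^2\le I_{\rm c}\le C\varepsilon^2$.

### C. tdBdG equations for dynamics

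The state obeys

$$
i\dot\Gamma=[H(t),\Gamma], \tag{6}
$$

with $\Delta$ given by Eq. (3) at every instant. Write $\Delta_r=|\Delta_r|e^{i\theta_r}$, with $\theta_r$ continuous in time and initially near zero. Let $\bar\theta_x$ be its average over a slice.

The junction phase is $\phi=\bar\theta_M-\bar\theta_1$. The winding number $W$ is the sum of the principal values of the phase differences along a closed line in the $x$ direction, divided by $2\pi$.

The relevant scales are

$$
G=\frac{\chi c}{4},\qquad \delta\equiv\omega_{\rm c}=\frac{I_{\rm c}}{G},\qquad v_{\rm c}=\frac{I_{\rm c}}{m\rho}=\frac{\omega_{\rm c}}{4mc}. \tag{7}
$$

The junction frequency $\delta$ is of order $\varepsilon^2$ and is our small parameter. We use the slow time $s=\delta t$, with a prime for $d/ds$. The scaled barrier velocity is $u(s)=\dot x_{\rm b}/v_{\rm c}$, and the scaled sound round-trip time is $\ell=\delta L/c$.

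## III. Results

Let $\kappa(s)=(-1)^{\lfloor s/\ell\rfloor}$ for $s>0$, and let $\varphi$ be the unique continuous solution of

$$
\varphi(s)=\int_0^s\kappa(s-s')\,[u(s')-\sin\varphi(s')]\,ds' . \tag{8}
$$

We extend $\kappa$ and $\varphi$ by zero to $s<0$.

**Theorem 1.** *Fix $g$, $\mu$, $\mathcal N$, and any $C_0>1$. Suppose that $\sum_x|V_x|\le C_0$ and $1/C_0\le\ell\le C_0$. Let $u$ be piecewise $C^1$, with supremum norm and total variation at most $C_0$ on $[0,C_0]$. Let $\Gamma(0)$ be any projection with $\|\Gamma(0)-\Gamma_{\rm st}\|_2\le C_0\delta$.*

*Then, for small $\delta$ and all $0\le s\le C_0$, the solution of Eq. (6) satisfies*

$$
\phi=\varphi(s)+O(\delta^{1/6}), \tag{9}
$$

$$
\Delta\mu=\frac cL\Big[\varphi(s)+2\sum_{j\ge1}(-1)^j\varphi(s-j\ell/2)+O(\delta^{1/6})\Big]. \tag{10}
$$

*Moreover, $|\Delta_r|-D_r$ and the phase difference on every interior bond are $O(\delta^{1/2})$.*

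The coupling enters Eq. (8) only through the scales (7). The last statement excludes solitons and vortices in the reservoirs. It also shows that, on every line around the ring, $W$ is the integer nearest to $\phi/2\pi+O(\delta^{1/2})$.

The kernel $\kappa$ is the real-time counterpart of the kernel $\omega\coth(\omega L/2c)$ of Ref. [10]. What is new is that Eq. (8) follows from Eq. (6), with a bound on the error.

### A. dc driving

Before sound has completed one round trip, $\kappa=1$, and Eq. (8) becomes

$$
\varphi'+\sin\varphi=u(s),\qquad\varphi(0)=0\qquad(s<\ell). \tag{11}
$$

This is the overdamped resistively shunted junction equation, with conductance $G$ and no capacitance.

For a constant velocity $v_{\rm DC}>v_{\rm c}$, half the phase velocity, averaged over one slip, is

$$
\frac{\omega_{\rm c}}2\sqrt{u^2-1}=2mc\sqrt{v_{\rm DC}^2-v_{\rm c}^2}. \tag{12}
$$

Reference [8] fits this functional form while noting that its estimated capacitance would make the junction underdamped. In the tunnel regime there is no such conflict. The compressibility is distributed along the ring and enters through $G$ and the round-trip time.

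### B. dc and ac driving

Now take $x_{\rm b}=x_0+v_{\rm DC}t+x_{\rm AC}\sin\omega t$, with period $T=2\pi/\omega$. Then

$$
u=u_0+\alpha\Omega\cos\Omega s,\qquad u_0=\frac{v_{\rm DC}}{v_{\rm c}},\qquad\Omega=\frac{\omega}{\omega_{\rm c}},\qquad\alpha=4mc\,x_{\rm AC}.
$$

We hold these parameters and $\ell$ fixed as $\delta\to0$. Since $\ell$ is arbitrary, a round trip may contain any number of cycles.

Let $\mathcal I_n$ be the set of $u_0$ for which $\varphi'+\sin\varphi=u$ has a solution that gains $2\pi n$ per period. It is an interval, because the flow is monotone in $u_0$. Below, $J_n$ is the Bessel function.

**Theorem 2.** *For every $\Omega>0$ and all $\alpha$ outside a countable set, every $\mathcal I_n$ has positive length. The interval $\mathcal I_n$ contains the range*

$$
\Big|v_{\rm DC}-\frac{n\omega}{4mc}\Big|<v_{\rm c}\Big(|J_n(\alpha)|-\frac{2\pi}{\Omega}\Big), \tag{13}
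$$

*and it is contained in the closed range obtained by reversing the sign of $2\pi/\Omega$.*

*Let $n\ge1$, let $u_0$ be interior to $\mathcal I_n$, and let $\delta$ be small. The tdBdG solution has the following properties.*

*(a) There are an offset $t_0\in[0,T)$ and an integer $p_0$ such that*

$$
W(t_0+(p+1)T)-W(t_0+pT)=n
$$

*for all integers $p\ge p_0$ with $t_0+(p+1)T\le L/c$.*

*(b) For some $\gamma>0$ and all $p\ge0$ with $(p+1)T\le L/2c$,*

$$
\frac{L}{2cT}\big[\Delta\mu((p+1)T)-\Delta\mu(pT)\big]=\frac\omega2\big[n+O(e^{-\gamma p})+O(\delta^{1/6})\big]. \tag{14}
$$

*(c) For $\lambda=2ct_{\rm f}/L\le2$,*

$$
\Delta\mu_{\rm fit}(t_{\rm f})=\frac{n\omega}{2}f(\lambda)+O\!\Big(\frac cL\Big),\qquad
f(\lambda)=\begin{cases}\lambda,&\lambda\le1,\\ 3-\lambda-\lambda^{-2},&1\le\lambda\le2.\end{cases} \tag{15}
$$

*The numbers $p_0$ and $\gamma$, and the constants in $O(e^{-\gamma p})$ and $O(c/L)$, depend only on $(u_0,\alpha,\Omega)$.*

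*Proof.* Klimenko and Romaskevich [15] show that, at fixed $\Omega$, the endpoints of $\mathcal I_n$ are two analytic functions of $\alpha$. They equal $n\Omega\pm J_n(-\alpha)+O(\alpha^{-1}\ln\alpha)$ as $\alpha\to\infty$. Their difference is therefore not identically zero and has isolated zeros. This proves the first claim.

For Eq. (13), put $\eta=u_0-n\Omega$ and $\varphi=n\Omega s+\alpha\sin\Omega s+\zeta$. Then

$$
\zeta'=\eta-\sin(n\Omega s+\alpha\sin\Omega s+\zeta).
$$

If $|\eta|>1$, there is no periodic $\zeta$. Otherwise $|\zeta(s)-\zeta(0)|\le2s$. Integrating over one period gives

$$
\Big|\frac{\Omega}{2\pi}\big[\zeta(2\pi/\Omega)-\zeta(0)\big]-\eta+J_n(-\alpha)\sin\zeta(0)\Big|\le\frac{2\pi}{\Omega}.
$$

Under condition (13), the displacement $\zeta(2\pi/\Omega)-\zeta(0)$ takes both signs as $\zeta(0)$ varies, so it has a zero. Outside the larger range it has none.

The function $e^{i\varphi}$ obeys a Riccati equation, so the period map is a Möbius map of the circle [15,16]. In the interior of $\mathcal I_n$ the displacement takes both signs, by strict monotonicity in $u_0$. The map is therefore hyperbolic. Hence the solution of Eq. (11) either equals a locked solution or approaches one exponentially fast. In particular, $\varphi-n\Omega s$ is bounded independently of $\ell$ for $s\le\ell$.

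Choose $t_0$ so that the limiting locked phase lies in $2\pi\mathbb Z$ at that time. Equation (9) then gives (a). For $t\le L/2c$ the sum in Eq. (10) vanishes, which gives (b).

For $t\le L/c$, Eq. (10) gives

$$
\Delta\mu(t)=\frac{n\omega}{2}\min\Big(\frac{2ct}{L},\,2-\frac{2ct}{L}\Big)+O\!\Big(\frac cL\Big).
$$

Inserting this in Eq. (1) gives (c). ∎

Equation (15) calibrates the fitting protocol of Ref. [8]. Its error, in units of $\omega$, is of order $T/t_{\rm f}$. The factor $f$ equals one only at $\lambda=1$ and $\lambda=(1+\sqrt5)/2$, but it stays between $0.75$ and $1.12$ for $0.75\le\lambda\le2$. A fitted plateau can thus lie near $n\hbar\omega/2$ over a wide range of observation times without being quantized. The increment (14) is free of this factor.

### C. Sound recirculation

Since $\kappa(s)+\kappa(s-\ell)$ is the indicator function of $(0,\ell)$, Eq. (8) implies

$$
\varphi(s)+\varphi(s-\ell)=\int_{s-\ell}^{s}(u-\sin\varphi)\,ds'\qquad(s\ge\ell). \tag{16}
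$$

Suppose that the drive of Sec. III B stays on step $n\ge1$, in the sense that $|\varphi-n\Omega s|\le C_1$, until a time $t_1\ge L/c$. On $\mathcal I_n$ we have $u_0\le n\Omega+1$. The right side of Eq. (16) is then at most $\ell(n\Omega+2)+2|\alpha|$, and therefore

$$
t_1\le\frac Lc\Big(1+\frac{\omega_{\rm c}}{n\omega}\Big)+\frac{C_1+|\alpha|}{n\omega}. \tag{17}
$$

Every nonzero step at fixed $v_{\rm DC}$ thus has a finite lifetime. At high frequency it ends after one round trip, to leading order.

The returning sound can be compensated. Choose $\omega L/c$ to be an odd multiple of $\pi$. During round trip $j=0,1,2,\dots$, that is, for $jL/c<t<(j+1)L/c$, set

$$
\dot x_{\rm b}=\eta v_{\rm c}+(2j+1)\frac{n\omega}{4mc}+(-1)^jx_{\rm AC}\,\omega\cos\omega t . \tag{18}
$$

**Theorem 3.** *Fix $n\ge1$, $\ell$, an integer $\Lambda\ge1$, and $\alpha$ with $\tilde J\equiv J_n(-\alpha)>0$. Take $\Omega$ large, with $\Omega\ell$ an odd multiple of $\pi$, and then $\delta$ small. For every $|\eta|\le0.72\,\tilde J$, the tdBdG solution driven by Eq. (18) satisfies*

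$$
W(pT)=np\qquad\text{for all integers }0\le p\le\Lambda L/cT .
$$

The guaranteed width $1.44\,\tilde Jv_{\rm c}$ does not shrink as the number of round trips $\Lambda$ grows.

*Proof.* Let $\varphi_{\rm d}=n\Omega s+\alpha\sin\Omega s$ for $s>0$, and zero for $s<0$. Equation (18) reads

$$
u=\eta+\varphi_{\rm d}'(s)+2\sum_{j\ge1}\varphi_{\rm d}'(s-j\ell).
$$

For $s>0$ we have $\kappa(s)+2\sum_{j\ge1}\kappa(s-j\ell)=1$. Hence $\zeta=\varphi-\varphi_{\rm d}$ satisfies

$$
\zeta=\kappa*[\eta-\sin(\varphi_{\rm d}+\zeta)],
$$

where $*$ is the convolution in Eq. (8).

On $[0,\Lambda\ell]$, the Lipschitz constant of $\zeta$ is at most $4\Lambda+2$. The periodic function $e^{i\varphi_{\rm d}}-\tilde J$ has zero mean, so its antiderivative is $O(1/\Omega)$. Integration by parts between the jumps of $\kappa$, followed by Grönwall's inequality, gives $\zeta=\bar\zeta+O(1/\Omega)$, where

$$
\bar\zeta=\kappa*F,\qquad F=\eta-\tilde J\sin\bar\zeta .
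$$

Put $w=\bar\zeta'+F$, extended by zero to $s<0$. Differentiating the analogue of Eq. (16) gives $\bar\zeta'(s)-F(s)=-w(s-\ell)$. Thus $4F\bar\zeta'=w(s)^2-w(s-\ell)^2$, and

$$
\eta\bar\zeta-\tilde J(1-\cos\bar\zeta)=\int_0^sF\bar\zeta'\,ds'=\frac14\int_{s-\ell}^sw^2\,ds'\ge0 .
$$

The left side is negative at $|\bar\zeta|=7/3$, because $1-\cos(7/3)>1.69>0.72\times7/3$. By continuity, $|\bar\zeta|<7/3$ at all times.

Theorem 1 now gives $|\phi-\varphi_{\rm d}|<3$ for large $\Omega$ and small $\delta$. Since $\varphi_{\rm d}=2\pi np$ at $t=pT$, the claim follows. ∎

## IV. Conclusion

We have derived Shapiro steps from the tdBdG equations for a ring with a tunnel barrier. This extends the numerical low-order plateaus of Ref. [8] to a theorem in the tunnel regime. It covers all integer orders, all couplings, and any prescribed number of cycles. Sound emission alone provides the damping, so solitons and vortices are not needed for locking.

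The result has three limitations.

- It concerns zero-temperature mean-field theory on a grid, with a fixed cross section and the barrier represented by weak bonds.
- It is asymptotic. The required smallness of $\delta$ depends on the coupling, the grid, and the drive, and we do not claim that the exponent $1/6$ is optimal.
- It gives no quantitative prediction for the runs of Ref. [8]. Their barrier is low and emits solitons. At unitarity their observation time also corresponds to $\lambda\approx3.3$, beyond the range of Eq. (15).

A proof of locking in the soliton-emitting regime remains open.

## Appendix A: The stationary state and its stability

In the appendices, an integral without a measure means $\int d\nu/2\pi$. For the cut ring, let

$$
\Phi(\Delta)=\frac{\|\Delta\|^2}{g}-\frac12\operatorname{Tr}|H[\Delta]| .
$$

Let $\Phi_{\rm u}$ be the same functional for the uniform ring. Functionals of this type were studied in Ref. [17]; we need estimates that are uniform in $M$.

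The two Hamiltonians differ by an operator of bounded trace norm, so $|\Phi-\Phi_{\rm u}|\le C$. Let $D$ minimize $\Phi$ among nonnegative, reflection-symmetric functions of $x$. The trace term is 1-Lipschitz in each $\Delta_r$, so $D\le g/2$.

**1. Closeness to the bulk.** Let $Y=|H_{\rm u}[D]|$ and $Y_0=|H_{\rm u}[\Delta_{\rm u}]|$. If $h_{\rm u}$ is the uniform single-particle Hamiltonian, then

$$
Y^2-Y_0^2=D^2-\Delta_{\rm u}^2+i\tau_2[h_{\rm u},D].
$$

Expanding the square verifies the identity

$$
\operatorname{Tr}(Y-Y_0)=\tfrac12\operatorname{Tr}Y_0^{-1}(Y^2-Y_0^2)-\tfrac12\operatorname{Tr}Y_0^{-1}(Y-Y_0)^2 .
$$

The operator $Y_0$ is a scalar in particle-hole space, and the gap equation says $Y_0^{-1}(r,r)=2/g$. Therefore

$$
\Phi_{\rm u}(D)-\Phi_{\rm u}(\Delta_{\rm u})=\tfrac14\operatorname{Tr}Y_0^{-1}(Y-Y_0)^2\ge c_1\|Y^2-Y_0^2\|_2^2\ge c_1\|D^2-\Delta_{\rm u}^2\|^2 .
$$

The left side is at most $C$, because $\Phi(D)\le\Phi(\Delta_{\rm u})$. Hence $\|H_0-H_{\rm u}\|_2\le C$, and $D\ge\Delta_{\rm u}/2$ on all but boundedly many slices.

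**2. Positivity.** Write $H_0=h\tau_3+D\tau_1$, with $h$ real. This is unitarily equivalent to an off-diagonal matrix with blocks $D\pm ih$. A null vector $v$ of either block has $Dv=0$ and $hv=0$. It vanishes on two adjacent slices, and then on every slice by $hv=0$. So $H_0$ is invertible.

Since $H_0$ is real, symmetric, and anticommutes with $\tau_2$,

$$
R\equiv(H_0-i\nu)^{-1}=\begin{pmatrix}\mathcal G&\mathcal F\\ \bar{\mathcal F}&-\bar{\mathcal G}\end{pmatrix},\qquad\mathcal G^{T}=\mathcal G,\qquad\mathcal F^\dagger=\mathcal F ,
$$

where the bar is entrywise conjugation. Also $P=\frac12-\int R$.

The second column of $(H_0-i\nu)R=1$ gives $(h-i\nu)\mathcal F=D\bar{\mathcal G}$ and $D\mathcal F+(h+i\nu)\bar{\mathcal G}=1$. Multiply the latter by $\mathcal F$ and use the adjoint of the former. This yields

$$
\mathcal F=\mathcal FD\mathcal F+\mathcal GD\mathcal G^\dagger . \tag{A1}
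$$

It follows that

$$
-P_{12}(r,r)=\sum_{r'}\mathcal K(r,r')D_{r'},\qquad\mathcal K(r,r')=\int\big(|\mathcal G(r,r')|^2+|\mathcal F(r,r')|^2\big).
$$

On an interior bond, $|\mathcal G(r,r')|=\nu^{-2}+O(|\nu|^{-3})$ for large $|\nu|$, so $\mathcal K(r,r')\ge c_1$.

Minimality and symmetry give $D_r\ge-gP_{12}(r,r)$, with equality where $D_r>0$. Thus $D_r\ge gc_1D_{r'}$ on interior bonds. Every slice is within a bounded distance of one where $D\ge\Delta_{\rm u}/2$. Hence $D\ge D_{\min}$, and the gap equation $D=g\mathcal KD$ holds everywhere.

The blocks $D\pm ih$ have Hermitian part $D$, so $|H_0|\ge D_{\min}$. Equation (A1) also gives

$$
\mathcal F\ge D_{\min}(RR^\dagger)_{11}\ge\frac{D_{\min}}{\|H_0\|^2+\nu^2}. \tag{A2}
$$

Together with $\|R\|^2\le(D_{\min}^2+\nu^2)^{-1}$, this proves the bounds on $I_{\rm c}$.

We also use the Combes–Thomas estimate [18]. For a bounded, finite-range, gapped Hamiltonian such as $H_0$, it gives

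$$
|P(r,r')|+(1+|\nu|)\,|R(r,r')|\le Ce^{-c_1|x-x'|}. \tag{A3}
$$

**3. Coercivity.** Consider $\Phi((D+\sigma)e^{i\vartheta})$ with arbitrary real functions $\sigma$ and $\vartheta$. The linear term vanishes, and the quadratic term has no $\sigma\vartheta$ part, because $\Phi(\Delta^*)=\Phi(\Delta)$.

A perturbation $X$ of $H_0$ changes $-\frac12\operatorname{Tr}|H_0|$ at second order by $\frac12\int\operatorname{Tr}RXRX$. Take $X=\sigma\tau_1-D\vartheta\tau_2$ and insert the block form of $R$. The quadratic term of $\Phi$ is

$$
\mathcal Q(D\vartheta)+\mathcal Q(\sigma)+2\int\operatorname{Tr}\mathcal F\sigma\mathcal F\sigma ,
$$

where, by $D=g\mathcal KD$,

$$
\mathcal Q(v)\equiv\frac{\|v\|^2}{g}-v\cdot\mathcal Kv=\frac12\sum_{r,r'}\mathcal K(r,r')D_rD_{r'}\Big(\frac{v_r}{D_r}-\frac{v_{r'}}{D_{r'}}\Big)^2 .
$$

Put $a_b=(\vartheta_{r'}-\vartheta_r)/2$ on interior bonds. Then $\mathcal Q(D\vartheta)\ge c_1\|a\|^2$ and $\mathcal Q(\sigma)\ge0$. By Eq. (A2), the last term is at least $c_1\|\sigma\|^2$.

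To bound the remainder, gauge $\vartheta$ away. The Hamiltonian becomes

$$
H_{\rm o}=H_0+\sigma\tau_1+\sum_{b\ \rm interior}[K_b(a_b)-K_b].
$$

Scale $(\sigma,a)$ by a parameter in $[0,1]$. For small $(\sigma,a)$ the gap stays above $D_{\min}/2$. Each term in the third derivative with respect to this parameter is a trace containing three factors of $\sigma$ or $a$. It is bounded by $C(\|\sigma\|+\|a\|)^3$. Hence, in a neighborhood of zero whose size is independent of $M$,

$$
\Phi((D+\sigma)e^{i\vartheta})-\Phi(D)\ge c_1(\|\sigma\|^2+\|a\|^2). \tag{A4}
$$

If $P_{\rm o}$ is the negative-energy projection of $H_{\rm o}$, the resolvent identity also gives $\|P_{\rm o}-P\|_2\le C(\|\sigma\|+\|a\|)$.

**4. The state with the link.** By Eq. (A3), switching on the link changes $\Phi(D+\sigma)$ by $O(\varepsilon\|\sigma\|+\varepsilon^2)$. Minimize the new functional over a fixed small ball of real $\sigma$. By Eq. (A4), the minimum is interior and has $\|\sigma\|\le C\varepsilon$. Its negative-energy projection is the required $\Gamma_{\rm st}$. This proves Lemma 1.

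## Appendix B: Energy estimate

Under the hypotheses of Theorem 1, $M$ is of order $\delta^{-1}$, $\varepsilon$ is of order $\delta^{1/2}$, and $A=O(\delta)$. Define

$$
U=e^{i\theta\tau_3/2},\qquad\tilde\Gamma=U^\dagger\Gamma U=P+Q,\qquad\sigma=|\Delta|-D,
$$

$$
a_b=\tfrac12(\theta_{r'}-\theta_r)-A_b,\qquad\tilde\mu=-\tfrac12\dot\theta .
$$

Self-consistency becomes

$$
\sigma_r=-\tfrac g2\operatorname{tr}\tau_1Q(r,r),\qquad\operatorname{tr}\tau_2Q(r,r)=0 . \tag{B1}
$$

Equation (6) becomes $i\dot Q=[H_0+B,P+Q]$, with

$$
B=\sum_{b\ \rm interior}[K_b(a_b)-K_b]+\sigma\tau_1-\tilde\mu\tau_3+\varepsilon\sum_{b\ \rm link}K_b(a_b). \tag{B2}
$$

Let $\mathsf e^2=\|Q\|_2^2+\|a\|^2$, where the last norm runs over interior bonds. Then $\|\sigma\|\le C\mathsf e$. On the cut ring $A$ is a pure gauge, so Eq. (A4) applies with $\vartheta=\theta-2Ax$.

The energy is $\mathcal E=\operatorname{Tr}H\Gamma+\|\Delta\|^2/g$. We use the following identity. If $\Pi$ is the negative-energy projection of an invertible $H'$, then for any projection $\Gamma'$,

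$$
\operatorname{Tr}H'(\Gamma'-\Pi)=\operatorname{Tr}|H'|(\Gamma'-\Pi)^2 .
$$

Applying it to $H_{\rm o}$ and to $H_0$ gives two expressions for the energy:

$$
\mathcal E=\Phi((D+\sigma)e^{i\vartheta})+\operatorname{Tr}|H_{\rm o}|(\tilde\Gamma-P_{\rm o})^2+\mathcal E_{\rm link},
$$

$$
\mathcal E=\Phi(D)+\operatorname{Tr}|H_0|Q^2-\frac{\|\sigma\|^2}{g}+\sum_{b\ \rm interior}\operatorname{Tr}[K_b(a_b)-K_b]\tilde\Gamma+\mathcal E_{\rm link}.
$$

By Eq. (A3), $|\mathcal E_{\rm link}|\le C\varepsilon\mathsf e+C\delta$. Since $P$ is real, $\operatorname{Tr}\hat\jmath_bP=0$, so the bond sum is $O(\mathsf e^2)$. Using Eq. (A4) in the first expression, we find

$$
c_1\mathsf e^2-C\delta\le\mathcal E-\Phi(D)\le C\mathsf e^2+C\delta \tag{B3}
$$

as long as $\mathsf e$ is below a fixed constant.

The current on an interior bond is $j_b=\operatorname{Tr}\partial_aK_b(a_b)\tilde\Gamma$. The link current is $I=\varepsilon\sum_{\rm link}\operatorname{Tr}\partial_aK_b(a_b)\tilde\Gamma$. Equations (3) and (6) give

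$$
\dot{\mathcal E}=-\dot A\Big(I+\sum_{\text{interior }b\,\parallel\,x}j_b\Big),\qquad|\dot{\mathcal E}|\le C|\dot A|\,(\varepsilon+M^{1/2}\mathsf e).
$$

A jump of $A$ obeys the same estimate when treated as a ramp at fixed $\Gamma$, and it changes $\mathsf e$ by $O(\delta^{1/2})$.

Initially $\mathsf e\le C\delta^{1/2}$, and the total variation of $A$ is $O(\delta)$. By Eq. (B3), the running maximum $\mathsf e_*$ satisfies $\mathsf e_*^2\le C\delta+C\delta^{1/2}\mathsf e_*$. Thus $\mathsf e\le C\delta^{1/2}$, and the solution never leaves the region where Eq. (B3) holds. This proves the last statement of Theorem 1.

Finally, differentiate the second relation in Eq. (B1). The term containing $\tilde\mu$ has magnitude $4|\tilde\mu_r\Delta_r|/g$. The remaining terms have $\ell^2$ norm at most $C(\mathsf e+\varepsilon)$, because $[H_0,P]=0$. Therefore

$$
\|Q\|_2+\|a\|+\|\sigma\|+\|\tilde\mu\|+\|B\|_2\le C\delta^{1/2}. \tag{B4}
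$$

## Appendix C: Density and current response

**1. A response identity.** We invert the commutator with $H_0$ across the gap, as in proofs of the adiabatic theorem [19].

Define $\mathcal R(X)=\int RXR$. In the eigenbasis of $H_0$, it multiplies $X_{ij}$ by $-1/(|E_i|+|E_j|)$ if the two energies have opposite signs, and by zero otherwise. It is the static response of $P$ to $X$. It is bounded in all three norms, preserves reality, and satisfies $\operatorname{Tr}X\mathcal R(X')=\operatorname{Tr}\mathcal R(X)X'$.

Let $\mathcal S(X)=[P,\mathcal R(X)]$. In the same basis one checks that $\mathcal S([H_0,Q])$ is the block-off-diagonal part of $Q$, and that $\mathcal S([B,P])=-\mathcal R(B)$. Since $P+Q$ is a projection, the block-diagonal part of $Q$ is $(1-2P)Q^2$. Applying $\mathcal S$ to the equation of motion gives

$$
Q=\mathcal R(B)+i\frac{d}{dt}\mathcal S(Q)-\mathcal S([B,Q])+(1-2P)Q^2 .
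$$

By Eq. (B4), the last two terms have trace norm $O(\delta)$. For any time-independent $X$, therefore,

$$
\operatorname{Tr}XQ=\operatorname{Tr}\mathcal R(X)B+\dot r_X+O(\delta\|X\|),\qquad|r_X|\le C\delta^{1/2}\|X\|_2 . \tag{C1}
$$

Below, $\mathfrak r$ stands for any function of the form

$$
\mathfrak r=O(\delta^{1/2})+\delta\,\frac{dr}{ds},\qquad r=O(1).
$$

**2. Comparison with the bulk.** Let $1\le k\le k_*\equiv\lceil\delta^{-1/3}\rceil$, and put

$$
q=\frac{k\pi}{M},\qquad\psi_x=\cos q(x-\tfrac12),\qquad w_x=\sin qx .
$$

Both functions are bounded, and their differences around the ring have $\ell^2$ norm $O(1)$. Hence $\|[\psi,H_{\rm u}]\|_2\le C$, and likewise for $w$.

Let $\mathcal R_{\rm u}$ be the response of the uniform ring. The resolvent identity and Lemma 1 give, for bounded $X$,

$$
\|\mathcal R(\psi X)-\psi\,\mathcal R_{\rm u}(X)\|_2\le C\|X\|,\qquad\|P-P_{\rm u}\|_2\le C . \tag{C2}
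$$

The first bound also holds with $w$ in place of $\psi$. All constants are uniform in $k$. Define the mode amplitudes

$$
\Theta_k=\delta\sum_x\psi_x\bar\theta_x,\qquad N_k=\sum_r\psi_x\operatorname{tr}\tau_3Q(r,r).
$$

**3. Density.** Let $\beta=\partial\Delta_{\rm u}/\partial\mu$ and $Z=\tau_3-\beta\tau_1$. Then $\partial_\mu H_{\rm u}=-Z$, so $\mathcal R_{\rm u}(Z)=-\partial_\mu P_{\rm u}$. Equation (3) gives

$$
\operatorname{tr}\tau_3\mathcal R_{\rm u}(Z)(r,r)=-\chi/\mathcal N,\qquad\operatorname{tr}\tau_1\mathcal R_{\rm u}(Z)(r,r)=2\beta/g .
$$

Take $X=\psi Z$ in Eq. (C1). By Eq. (B1), the left side is $N_k+(2\beta/g)\sum_r\psi\sigma$.

On the right side, the terms $\hat\jmath_b\sin a_b$ in $B$ contribute nothing, because $\mathcal R(X)$ is real and symmetric. The terms $(\cos a_b-1)K_b$ and the link have trace norm $O(\delta^{1/2})$. By Eqs. (B4) and (C2), the on-site terms contribute

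$$
\sum_r\psi\Big(\frac{2\beta}{g}\sigma+\frac{\chi}{\mathcal N}\tilde\mu\Big)+O(\delta^{1/2}).
$$

The terms containing $\sigma$ cancel between the two sides. Since $\|X\|_2\le C\delta^{-1/2}$, we obtain

$$
N_k=-\frac\chi2\,\Theta_k'+\mathfrak r . \tag{C3}
$$

Applied to the stationary solution $\Gamma_{\rm st}$, this gives $N_k=O(\delta^{1/2})$. Every initial state in Theorem 1 therefore has $N_k(0)=O(\delta^{1/2})$, and also $\Theta_k(0)=O(\delta^{3/2})$.

**4. Bulk current.** Sums in this step run over interior bonds along $x$, and $w_b=w_x$ for a bond from $x$ to $x+1$. Expanding in $a_b$ gives

$$
\sum_bw_bj_b=\operatorname{Tr}XQ-\sum_bw_ba_b\operatorname{Tr}K_bP+O(\delta),\qquad X=\sum_bw_b\hat\jmath_b .
$$

The total current operator $\hat\jmath$ of the uniform ring commutes with $H_{\rm u}$, so $\mathcal R_{\rm u}(\hat\jmath)=0$. Since $\|X-w\hat\jmath\|_2\le C$, Eq. (C2) gives $\|\mathcal R(X)\|_2\le C$. Thus $\operatorname{Tr}XQ=\mathfrak r$.

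Also $-\operatorname{Tr}K_bP_{\rm u}=\rho/\mathcal N$, and replacing $P$ by $P_{\rm u}$ costs $O(\|a\|)$. Hence

$$
\sum_bw_bj_b=\rho\sum_{x=1}^{M-1}w_x\Big(\frac{\bar\theta_{x+1}-\bar\theta_x}{2}-A\Big)+\mathfrak r . \tag{C4}
$$

**5. Link current.** Let $K_*$ and $\hat\jmath_*$ be the sums of $K_b$ and $\hat\jmath_b$ over the link. There $a_b=-\phi/2+O(\delta^{1/2})$, so Eqs. (A3) and (B4) give

$$
I=\varepsilon\Big[\sin\tfrac\phi2\,\operatorname{Tr}K_*Q+\cos\tfrac\phi2\,\operatorname{Tr}\hat\jmath_*Q\Big]+O(\delta^{3/2}).
$$

Apply Eq. (C1) with $X=K_*$ and $X=\hat\jmath_*$. The on-site and interior terms of $B$ contribute exponentially little, because their resolvent factors must connect the two ends of the cut ring. The link term of $B$ equals

$$
\varepsilon\big(K_*\cos\tfrac\phi2-\hat\jmath_*\sin\tfrac\phi2\big)
$$

up to $O(\delta)$ in trace norm. The cross terms between $K_*$ and $\hat\jmath_*$ vanish by reality.

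The main part of $I$ is therefore

$$
\frac{\varepsilon^2}{2}\sin\phi\,\big[\operatorname{Tr}K_*\mathcal R(K_*)-\operatorname{Tr}\hat\jmath_*\mathcal R(\hat\jmath_*)\big]
=-\varepsilon^2\sin\phi\int\operatorname{Tr}\big(R_1^2-\tau_3R_1\tau_3R_1\big),
$$

up to exponentially small terms. Here $R_1$ is the restriction of $R$ to slice $1$, which equals its restriction to slice $M$ by reflection symmetry. By transverse translation and inversion symmetry, $\mathcal F$ is real within a slice. The last trace is thus $4\sum|\mathcal F(r,r')|^2$, and the main part is $-I_{\rm c}\sin\phi$.

It remains to treat the derivative terms in Eq. (C1). Here $\varepsilon r_X=O(\delta)$ and $\dot\phi=O(\delta^{1/2})$. Moving the trigonometric factors inside the time derivative therefore costs $O(\delta^{3/2})$. We conclude that

$$
I/\delta=-G\sin\phi+\mathfrak r . \tag{C5}
$$

## Appendix D: Completion of the proof of Theorem 1

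The equation of motion and Eq. (B1) give the exact continuity equation

$$
\dot N_k=\sum_b(\psi_{x+1}-\psi_x)j_b+(\psi_1-\psi_M)I ,
$$

where the sum is over interior bonds along $x$. We have $\psi_{x+1}-\psi_x=-2\sin(q/2)\,w_x$. The difference $\psi_1-\psi_M$ is $2\cos(q/2)$ for odd $k$ and zero for even $k$.

Insert Eqs. (C4) and (C5), sum by parts, and use $\rho A=\delta Gu$. With $F=u-\sin\phi$, odd $k$ satisfy

$$
\Theta_k'=-\frac2\chi N_k+\mathfrak r,\qquad
N_k'=\frac\chi2\omega_k^2\Theta_k+2G\cos(q/2)\,F+k\,\mathfrak r , \tag{D1}
$$

where

$$
\omega_k=\frac{2c}{\delta}\sin\frac q2=\frac{k\pi}{\ell}+O(k^3\delta^2).
$$

We solve this oscillator by variation of constants and integrate the terms $\delta\,dr/ds$ by parts. The resulting error is $O(\delta^{1/2}+k\delta)$ in $\Theta_k$ and $k$ times that in $N_k$. For $k\le k_*$, this gives

$$
\Theta_k=-\frac{c\ell}{k\pi}\int_0^s\sin\frac{k\pi s'}{\ell}\,F(s-s')\,ds'+O(\delta^{1/2}),
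$$

$$
N_k=2G\int_0^s\cos\frac{k\pi s'}{\ell}\,F(s-s')\,ds'+O(k\delta^{1/2}).
$$

Now define $\Theta_k$ and $N_k$ by the same cosine sums for all $k<M$. The density of $P$ is reflection symmetric, so the cosine expansion gives exactly

$$
\phi=-\frac{4}{c\ell}\sum_{k\ \rm odd}\cos(q/2)\,\Theta_k,\qquad
N_{\rm R}-N_{\rm L}=\sum_{k\ \rm odd}\frac{2\sin(k\pi/2)}{M\sin(q/2)}\,N_k .
$$

Parseval's identity and Eq. (B4) give $\sum_k(k^2\Theta_k^2+N_k^2)\le C$. The coefficient of $N_k$ is at most $2/k$ in magnitude. By the Cauchy–Schwarz inequality, the terms with $k>k_*$ contribute $O(k_*^{-1/2})$ to each sum. The errors from $k\le k_*$ add up to $O(k_*\delta^{1/2})$. Both are $O(\delta^{1/6})$.

The remaining kernels are

$$
\frac4\pi\sum_{k\le k_*,\ \rm odd}\frac1k\sin\frac{k\pi s}{\ell},\qquad
\frac4\pi\sum_{k\le k_*,\ \rm odd}\frac{\sin(k\pi/2)}{k}\cos\frac{k\pi s}{\ell}.
$$

They are the truncated Fourier series of $\kappa(s)$ and of $\tilde\kappa(s)=\operatorname{sgn}\cos(\pi s/\ell)$. Their $L^2$ errors on $[0,C_0]$ are $O(k_*^{-1/2})$. Since $F$ is bounded,

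$$
\phi=\kappa*(u-\sin\phi)+O(\delta^{1/6}),\qquad
N_{\rm R}-N_{\rm L}=2G\,\tilde\kappa*(u-\sin\phi)+O(\delta^{1/6}).
$$

Subtracting Eq. (8) from the first relation and applying Grönwall's inequality proves Eq. (9).

In the second relation we may then replace $\phi$ by $\varphi$. For $s>0$, comparison on successive intervals of length $\ell/2$ shows that

$$
\tilde\kappa(s)=\kappa(s)+2\sum_{j\ge1}(-1)^j\kappa(s-j\ell/2).
$$

Finally, $2(\partial\mu/\partial N)\cdot2G=c/L$. This proves Eq. (10) and completes the proof of Theorem 1. ∎
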